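\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{A plank theorem for lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Discrete plank problems, lattice width, cells in a lattice, arithmetic regularity}

\begin{document}

\begin{abstract}
We prove that covering the lattice points of a centrally symmetric convex body in $\R^d$ of lattice width $w$ takes $(1+o(1))w$ hyperplanes as $w\to\infty$. Thus parallel hyperplanes are asymptotically optimal in the discrete version of Tarski's plank problem for symmetric bodies. This follows from a lattice analogue of the plank theorem of K.~Ball, which we prove by means of the arithmetic regularity lemma. As a second consequence, the conjecture on piercing the chessboard holds asymptotically, in every dimension, for hyperplanes with bounded integer normals. We also solve the piercing problem exactly for lines whose slopes are at least $1$ in absolute value.
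\end{abstract}

\maketitle

\section{Points, cells and hyperplanes}

How many hyperplanes does it take to cover the lattice points of a convex body? Can one do substantially better than with parallel ones? For planks covering the whole body, the answer to the second question is negative, by the theorems of Bang~\cite{Ba51} and Ball~\cite{B91}. We show that for wide symmetric bodies it remains negative when only the lattice points have to be covered.

We begin with notation. Throughout, $d\ge2$, $[n]=\{1,\dots,n\}$ and $x_+=\max(x,0)$. For a convex body $K\subset\R^d$ let
\[
w(K,v)=\max_{x,y\in K}\ip{v}{x-y},\qquad w(K)=\min_{v\in\Z^d\setminus\{0\}}w(K,v).
\]
The latter is the \emph{lattice width} of $K$. We call $K$ \emph{symmetric} if it has a center of symmetry, which may be any point of $\R^d$. Let $N(K)$ be the least number of hyperplanes covering $K\cap\Z^d$.

Parallel hyperplanes show that $N(K)\le w(K)+1$. The \emph{discrete plank problem}, studied by Bezdek and Hausel~\cite{BH94} and by Talata~\cite{T97}, asks for a converse. Their estimates lose a factor of order at least $d$. For origin-symmetric bodies, Bezdek and Litvak~\cite{BL09} proved that $N(K)\ge c\,w(K)/(d\log(d+1))$. It turns out that for wide symmetric bodies no factor needs to be lost.

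\begin{theorem}\label{thm_cover}
For every $d$ and $\eps>0$ there is a $w_0$ such that every symmetric convex body $K\subset\R^d$ with $w(K)\ge w_0$ satisfies
\[
N(K)\ge(1-\eps)\,w(K).
\]
\end{theorem}

Brass asked for the least $c(d)$ such that whenever $N$ hyperplanes cover $K\cap\Z^d$, so do $c(d)N$ parallel ones (see \cite{BMP05} and \cite[Problem~4.4]{Be13}). By Theorem~\ref{thm_cover}, for symmetric bodies $(1+o(1))N$ parallel hyperplanes suffice as $N\to\infty$.

Theorem~\ref{thm_cover} is a special case of a weighted statement. A \emph{lattice hyperplane} is a set $H=\{x:\ip vx=a\}$ with $v\in\Z^d$ primitive and $a\in\Z$. It is the discrete counterpart of the plank $|\ip vx-a|<\frac12$. Accordingly, we define its \emph{relative width} with respect to $K$ to be $1/w(K,v)$. All other hyperplanes have relative width $0$. Our main result is the following.

\begin{theorem}\label{thm_main}
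For every $d$ and $\eps>0$ there is a $w_0$ with the following property. Let $K\subset\R^d$ be a symmetric convex body with $w(K)\ge w_0$, and let $\Hc$ be a family of at most $w(K)/\eps$ hyperplanes of total relative width $W$. Then at least
\[
\big((1-W)_+^d-\eps\big)\vol K
\]
lattice points of $K$ lie on no member of $\Hc$.
\end{theorem}

The function $(1-W)^d_+$ is best possible, as the central layers of a large cross-polytope show.

Our starting point was the following problem. The \emph{cells} of the board $Q_n^d$ are the axis-parallel unit cubes centered at the points of $[n]^d$, and a hyperplane \emph{pierces} a cell if it meets its interior. Let $p_n$ be the least number of lines piercing all the cells of $Q_n^2$. Ambrus, Bárány, Frankl and Varga~\cite{ABFV} conjectured that $p_n=n-1$ for $n\ge3$, and proposed this as a first plank problem for lattice points. The question goes back to Keller~\cite{K80}. Ackerman and Pinchasi~\cite{AP13} proved $p_n\ge 2n/3$. For large $n$ this was improved to $0.7n$ in~\cite{ABFV}, and to $0.752n$ by Matić and Radoičić~\cite{MR26}. Both improvements use linear programming, which by a computation in~\cite{ABFV} cannot get past $0.7915n$.

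The \emph{height} of a hyperplane with primitive integer normal $v$ is $\|v\|_1$. For bounded heights, Theorem~\ref{thm_main} gives the conjectured constant $1$, in all dimensions.

\begin{theorem}\label{thm_board}
Fix $d$, $Q$ and $\eps>0$, and let $n$ be sufficiently large. Then any $m\le n$ hyperplanes with integer normals and average height at most $Q$ leave at least $(n-m)^d-\eps n^d$ cells of $Q_n^d$ unpierced. In particular, $(1-o(1))n$ such hyperplanes are needed to pierce every cell.
\end{theorem}

Under a restriction of a different kind we obtain an exact result. Call a hyperplane \emph{steep} if its normal $u$ satisfies $|u_1|\ge|u_2|+\dots+|u_d|$. In the plane, this means that the slope is at least $1$ in absolute value.

\begin{theorem}\label{thm_steep}
On a board of size $n_1\times\dots\times n_d$, any $m$ steep hyperplanes leave at least $\prod_j(n_j-m)_+$ cells unpierced.
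\end{theorem}

Alkauskas~\cite{Al26} recently proved the conjecture for slopes in $(-\infty,-1]\cup(0,1]$. Together with Theorem~\ref{thm_steep}, this settles it whenever the slopes belong to two of the four intervals determined by $-1$, $0$ and $1$. For unrestricted slopes the conjecture remains open, even asymptotically, and we do not improve the general bound on $p_n$.

The difficulty in Theorem~\ref{thm_main} is that a cover of the lattice points need not resemble a cover by planks. The lines $x+y=2k$ and $x-y=2k+1$, $k\in\Z$, cover $\Z^2$, while the corresponding planks miss a quarter of the plane. Here one may toss a coin, discard one of the two families, and double the planks of the other. This produces a genuine cover with the same expected width. In Section~\ref{sec_transfer} we show that such a random rounding exists for any fixed set of integer normals. Section~\ref{sec_planks} supplies a volume form of Ball's theorem, and Section~\ref{sec_main} combines the two.

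We close the section with some related work. Corzatt~\cite{C85} conjectured that four slopes suffice for an optimal cover of a planar convex lattice set. Theorem~\ref{thm_cover} shows that for symmetric sets one slope is asymptotically enough. Covers by linear subspaces behave differently, see~\cite{BHPT01}. The regularity lemma was used by Candela and Sisask~\cite{CS14} to transfer counts of linear configurations from one group to another, and our rounding is in a similar spirit. For a survey of plank problems we refer to~\cite{V22}.

\section{Planks}\label{sec_planks}

A \emph{plank} is a set $\{x:\ip vx\in I\}$, where $v\neq0$ and $I$ is a bounded open interval. Its relative width with respect to $K$ is $|I|/w(K,v)$. Ball's theorem says that planks covering a symmetric body have total relative width at least $1$. We need to know how much is left uncovered otherwise. The proof below is that of Ball~\cite{B91}, with the remark that Bang's choice of signs defines an injective map. Related estimates for the uncovered volume are given in~\cite{BP26}.

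\begin{lemma}\label{lemma_volume}
Let $K\subset\R^d$ be a symmetric convex body. A finite or countable family of planks of total relative width $W$ leaves uncovered a part of $K$ of volume at least $(1-W)_+^d\vol K$.
\end{lemma}

We first isolate the part of the argument which does not use symmetry.

\begin{claim}\label{claim_bang}
Let $K$ be a convex body, and consider the planks $|\varphi_i(x)-t_i|<\rho_i$, $i\in[m]$, where the $\varphi_i$ are linear functionals. Suppose that there are vectors $y_i$ and numbers $c_i>0$ such that $\varphi_i(y_i)=\rho_i$, the matrix $(c_i\varphi_i(y_k))_{i,k}$ is symmetric, and all the sums $\pm y_1\pm\dots\pm y_m$ lie in one translate of $\lambda K$, where $0<\lambda<1$. Then the uncovered part of $K$ has volume at least $(1-\lambda)^d\vol K$.
\end{claim}

\begin{proof}
There is a translate $K'$ of $(1-\lambda)K$ such that $p+\sum_k\xi_ky_k\in K$ for all $p\in K'$ and $\xi\in\{\pm1\}^m$. Given $p\in K'$, let $\xi$ be the lexicographically first sign vector maximizing
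\[
\sum_{i,k}\xi_i\xi_k\,c_i\varphi_i(y_k)+2\sum_i\xi_i\,c_i(\varphi_i(p)-t_i),
\]
and set $x(p)=p+\sum_k\xi_ky_k$. Reversing $\xi_i$ does not increase this expression. By the symmetry of the matrix, this means that
\[
\xi_i\Big(\varphi_i(p)-t_i+\sum_{k\ne i}\xi_k\varphi_i(y_k)\Big)\ge0,
\]
that is, $\xi_i(\varphi_i(x(p))-t_i)\ge\rho_i$. Hence $x(p)$ is uncovered. Moreover, $x(p)$ determines $\xi$, and therefore $p$. So $p\mapsto x(p)$ is injective. It is a translation on each of finitely many Borel sets, and thus it preserves volume.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_volume}]
We may assume that $K=-K$, that $W<1$ and, by taking limits, that the family is finite. A plank of relative width $r$ can be covered by $\lfloor r/\rho\rfloor+1$ planks of relative width $\rho$. Letting $\rho\to0$, we may also assume that the planks are
\[
|\varphi_i(x)-t_i|<\rho\quad(i\in[m]),\qquad\text{where }\max_K\varphi_i=1\text{ and }W=m\rho .
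\]
Choose $x_j\in K$ with $\varphi_j(x_j)=1$, and let $A=(\varphi_i(x_j))_{i,j}$.

Among the positive diagonal matrices $\Theta=\operatorname{diag}(\theta_i)$ of determinant $1$, take one minimizing the trace norm $\|\Theta A\|_*$. It exists because $\|\Theta A\|_*\ge\tr(\Theta A)=\sum\theta_i$. Let $U=(u_{jk})$ be an orthogonal matrix for which $B=\Theta AU=(b_{ik})$ is symmetric and positive semidefinite. No row of $B$ vanishes, so $b_{ii}>0$. Let $\gamma$ be the geometric mean of the $b_{ii}$, and let $D=\operatorname{diag}(\sqrt{\gamma/b_{ii}})$. By minimality and the Cauchy--Schwarz inequality for the Hilbert--Schmidt norm,
\[
\tr B\le\|DB\|_*\le\|DB^{1/2}\|_{\mathrm{HS}}\,\|B^{1/2}\|_{\mathrm{HS}}=\sqrt{m\gamma\cdot\tr B}.
\]
So $\tr B\le m\gamma$, which forces all the $b_{ii}$ to be equal. Rescale $\Theta$ so that $b_{ii}=1$. Then
\[
\theta_i^2=(BU^{T})_{ii}^2\le b_{ii}\,(UBU^T)_{ii},\qquad\text{whence}\qquad\sum_i\theta_i^2\le\tr B=m .
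\]

Now put $y_k=\rho\,\theta_k\sum_ju_{jk}x_j$. Then $\theta_i^2\varphi_i(y_k)=\rho\,\theta_i\theta_kb_{ik}$. This matrix is symmetric, and $\varphi_i(y_i)=\rho$. For $\xi\in\{\pm1\}^m$ we have $\sum_k\xi_ky_k=\rho\sum_j(U\Theta\xi)_jx_j$, and
\[
\|U\Theta\xi\|_1\le\sqrt m\,\|\Theta\xi\|_2\le m .
\]
Thus all the signed sums lie in $WK$, and Claim~\ref{claim_bang} applies.
\end{proof}

\section{From lattice points to planks}\label{sec_transfer}

This section is devoted to the rounding procedure. It replaces arbitrary sets of integers by random open sets of reals, with almost no increase in either their sizes or the amount they leave uncovered.

\begin{lemma}\label{lemma_round}
Let $v_1,\dots,v_t\in\Z^d$, $t\ge3$, be pairwise non-parallel primitive vectors, and let $\delta>0$. There is an $n_0$ such that for every integer $n\ge n_0$ and all finite sets $A_1,\dots,A_t\subset\Z$, there are random bounded open sets $E_1,\dots,E_t\subset\R$, defined on a common probability space, with the following properties.
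\begin{itemize}
\item[(a)] For each $i$, the expected length of $E_i$ is at most $|A_i|/n+\delta$.
\item[(b)] For every convex body $C\subset[0,1]^d$,
\begin{multline*}
\E\,\vol\{x\in C:\ \ip{v_i}x\notin E_i\text{ for all }i\}\\
\le n^{-d}\,\big|\{z\in nC\cap\Z^d:\ \ip{v_i}z\notin A_i\text{ for all }i\}\big|+\delta .
\end{multline*}
\end{itemize}
\end{lemma}

We use two theorems of Green and Tao, which rest on the inverse theorem for the Gowers norms~\cite{GTZ12}. We quote them from the corrected version of~\cite{GT10}. Filtered nilmanifolds, their complexity, and irrational polynomial sequences are defined there. These notions only serve to connect the two statements, and no other property of them will be needed.

\begin{lemma}[Regularity lemma {\cite[Theorem 1.2]{GT10}}]\label{lemma_reg}
Let $s\ge1$ and $\eta>0$, and let $\Fc$ be an increasing function with $\Fc(M)\ge M$. There is an $M_0$ such that for every $N$, every $f:[N]\to[0,1]$ is a sum of three functions $f_{\rm nil},f_{\rm sml},f_{\rm unf}:[N]\to[-1,1]$ which satisfy, for some $M\le M_0$,
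\begin{gather*}
\frac1N\sum_{k\in[N]}f_{\rm sml}(k)^2\le\eta^2,\qquad\|f_{\rm unf}\|_{U^{s+1}[N]}\le\frac1{\Fc(M)},\\
f_{\rm nil}(k)=F\big(g(k)\Gamma,\ k\bmod q,\ k/N\big)\in[0,1].
\end{gather*}
Here $1\le q\le M$, $G/\Gamma$ is a filtered nilmanifold of degree at most $s$ and complexity at most $M$, $g:\Z\to G$ is an $(\Fc(M),N)$-irrational polynomial sequence, and $F$ is a function on $G/\Gamma\times\Z/q\Z\times\R$ of Lipschitz norm at most $M$.
\end{lemma}

A system of integer linear forms $\psi_1,\dots,\psi_t$ on $\R^d$ is \emph{translation-invariant} if $\psi_1(x)=\dots=\psi_t(x)=1$ for some $x\in\R^d$. Such systems have the flag property required in~\cite{GT10}.

\begin{lemma}[Counting lemma {\cite[Theorem 1.11]{GT10}}]\label{lemma_count}
For every $M$ there is a function $\beta_M$, tending to $0$ at infinity, with the following property. Let $d,t,s\le M$. Let $G/\Gamma$ be a filtered nilmanifold of degree at most $s$ and complexity at most $M$, and let $g$ be an $(A,N)$-irrational polynomial sequence. Let $\psi_1,\dots,\psi_t$ be a translation-invariant system with coefficients at most $M$ in absolute value. Write $y(z)=(g(\psi_i(z))\Gamma)_{i=1}^t$. Then there is a Borel probability measure $\mu$ on $(G/\Gamma)^t$ such that
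\[
\Big|\sum_{z\in P\cap(z_0+\Lambda)}\Phi(y(z))-\frac{\vol P}{[\Z^d:\Lambda]}\int\Phi\dd\mu\Big|\le\big(\beta_M(A)+\beta_M(N)\big)N^d
\]
for every convex set $P\subset[-N,N]^d$, every coset $z_0+\Lambda$ of a sublattice of $\Z^d$ of index at most $M$, and every $\Phi$ of Lipschitz norm at most $M$.
\end{lemma}

The essential point for us is that $\mu$ does not depend on $P$. The arithmetic correlations are the same all over the body, so a single sample from $\mu$ can be used everywhere.

\begin{proof}[Proof of Lemma~\ref{lemma_round}]
Let $I_i=\{\ip{v_i}x:x\in[0,1]^d\}$, an interval with integer endpoints. Since $v_i$ is primitive, it is the first row of a unimodular matrix $U_i$. Put
\[
C_i=U_i^{-1}\big(I_i\times[0,1)^{d-1}\big),
\]
and fix a cube $X=[-R,R]^d$ containing $[0,1]^d$ and all the $C_i$. Below, the constants in $O(\cdot)$ depend only on $v_1,\dots,v_t$.

\medskip
\emph{Step 1: encoding the sets by one function.}
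We first rescale the forms to make them translation-invariant, a device also used by Altman~\cite{Alt22}. Take $e\in\Z^d$ with $\ip{v_i}e\ne0$ for all $i$, and let
\[
L=\prod_i|\ip{v_i}e|,\qquad c_i=\frac L{\ip{v_i}e}\in\Z\setminus\{0\},\qquad\psi_i(x)=c_i\ip{v_i}x .
\]
Then $\psi_i(e)=L$ for every $i$, so the system is translation-invariant.

The forms $\psi_i$ are distinct. Hence there is a $b\in\Z^d$ for which the intervals $\psi_i(b+X)$ are pairwise disjoint. After adding a large multiple of $e$ to $b$, they lie in $[1,\infty)$. Choose an integer $T$ such that they lie in $[1,T]$ and $b+X\subset[-T,T]^d$, and set $N=Tn$.

Let $f_i$ be the indicator function of $\Z\setminus A_i$. Define $f:[N]\to\{0,1\}$ by
\[
f\big(\psi_i(nb+z)\big)=f_i(\ip{v_i}z)\qquad(i\in[t],\ z\in nX\cap\Z^d),
\]
and by $f=0$ elsewhere. This is consistent, because $c_i\neq0$ and the ranges belonging to different indices are disjoint.

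Apply Lemma~\ref{lemma_reg} to $f$ with $s=t-2$. The parameters $\eta\in(0,1)$, $\Fc$ and $n_0$ will be chosen in this order. Taking the real part of $F$ and truncating it, we may assume that $0\le F\le1$.

For a convex set $C\subset X$, a non-empty $J\subset[t]$ and a function $h$ on $[N]$, write
\[
S_{C,J}(h)=n^{-d}\sum_{z\in n(b+C)\cap\Z^d}\ \prod_{i\in J}h(\psi_i(z)).
\]
Thus $n^dS_{C,J}(f)$ is the number of lattice points $z\in nC$ with $\ip{v_i}z\notin A_i$ for all $i\in J$.

\medskip
\emph{Step 2: removing the error terms.}
We need a standard inequality of von Neumann type.

\begin{claim}\label{claim_neumann}
Let $h_1,\dots,h_t:[N]\to[-1,1]$, let $P\subset n(b+X)$ be convex, and let $j\in[t]$. If $n$ is large in terms of $\eta$ and the $v_i$, then
\[
n^{-d}\sum_{z\in P\cap\Z^d}\ \prod_{i=1}^th_i(\psi_i(z))=O\big(\eta+\eta^{-d/2}\|h_j\|_{U^{t-1}[N]}\big).
\]
\end{claim}

\begin{proof}
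Take a prime $p\in[2^tN,2^{t+1}N]$, and extend each $h_i$ by zero to $\Z_p=\Z/p\Z$. Then $\|h_j\|_{U^{t-1}(\Z_p)}\le\|h_j\|_{U^{t-1}[N]}$. On $\Z_p^d$, convolve the indicator function of $P$ with the uniform distribution on a cube of side $\lceil\eta p\rceil$. Since $P$ is convex, this changes it at only $O(\eta p^d)$ points. By Cauchy--Schwarz and Parseval, the absolute values of the Fourier coefficients of the convolution add up to at most $\eta^{-d/2}$. So it suffices to show that
\[
\Big|\,\E_{z\in\Z_p^d}\ \chi(z)\prod_ih_i(\psi_i(z))\Big|\le\|h_j\|_{U^{t-1}(\Z_p)}
\]
for every character $\chi$.

For large $p$, the forms are pairwise non-proportional modulo $p$. For each $i\ne j$ choose $e_i\in\Z_p^d$ with $\psi_i(e_i)=0$ and $\psi_j(e_i)=1$. Replace $z$ by $z+\sum_{i\ne j}a_ie_i$ and average over the $a_i\in\Z_p$. The factor containing $h_i$ does not depend on $a_i$. The character splits into factors, each of which depends on at most one of the $t-1\ge2$ new variables. Applying the Cauchy--Schwarz inequality once in each $a_i$ removes all these factors and leaves the norm of $h_j$.
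\end{proof}

By telescoping, $S_{C,J}(f)-S_{C,J}(f_{\rm nil})$ is a sum of at most $2t$ terms. In each of them one factor is $f_{\rm sml}$ or $f_{\rm unf}$, and the others are bounded by $1$. Each $\psi_i$ takes any given value at $O(n^{d-1})$ lattice points of $n(b+X)$, so the terms with $f_{\rm sml}$ are $O(\eta)$. We require that $\Fc\ge\eta^{-1-d/2}$ everywhere. Then the terms with $f_{\rm unf}$ are $O(\eta)$ by Claim~\ref{claim_neumann}, applied with $h_i=1$ for $i\notin J$. Therefore
\begin{equation}\label{eq_nil}
S_{C,J}(f)=S_{C,J}(f_{\rm nil})+O(\eta).
\end{equation}

\medskip
\emph{Step 3: separating arithmetic from position.}
We apply Lemma~\ref{lemma_count} with $A=\Fc(M)$, and with a sufficiently large $M'=O(M^d)$ in place of $M$. Let
\[
\Omega=(G/\Gamma)^t\times(\Z/q\Z)^d
\]
carry the product of $\mu$ and the uniform measure. For $\omega=(y,r)\in\Omega$ and $u\in\R$, set
\[
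F_i(\omega,u)=F\Big(y_i,\ \psi_i(r),\ \frac{\psi_i(b)+c_iu}{T}\Big),
\]
and let $\Phi_J(\omega,x)=\prod_{i\in J}F_i(\omega,\ip{v_i}x)$. The function $\Phi_J$ has Lipschitz norm $O(M)$ both in $y$ and in $x$. If $z=n(b+x)$ is a lattice point with $x\in X$, then
\[
\prod_{i\in J}f_{\rm nil}(\psi_i(z))=\Phi_J\big((y(z),\,z\bmod q),\,x\big).
\]

Partition $X$ into $\lceil M/\eta\rceil^d$ equal cubes $B$, and let $x_B$ be the center of $B$. Replacing $x$ by $x_B$ on $B$ changes $\Phi_J$ by $O(\eta)$. For every $B$ and every $r\in(\Z/q\Z)^d$, use Lemma~\ref{lemma_count} with the convex set $n(b+(C\cap B))$, the coset $r+q\Z^d$ and the function $y\mapsto\Phi_J((y,r),x_B)$. Summing over $B$ and $r$, we obtain
\begin{multline*}
S_{C,J}(f_{\rm nil})=\sum_B\vol(C\cap B)\ \E\,\Phi_J(\omega,x_B)+O(\eta)\\
+O\Big(\eta^{-d}M^{2d}\big(\beta_{M'}(\Fc(M))+\beta_{M'}(N)\big)\Big).
\end{multline*}
Let $\Fc$ grow so fast that $\beta_{M'}(\Fc(M))\le\eta^{d+1}M^{-2d}$ for every $M$. This determines $M_0$. Then take $n_0$ so large that the same bound holds for $\beta_{M'}(N)$ whenever $M\le M_0$. Changing $x_B$ back to $x$ and using \eqref{eq_nil}, we find that
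\begin{equation}\label{eq_transfer}
\Big|\,S_{C,J}(f)-\E\int_C\ \prod_{i\in J}F_i(\omega,\ip{v_i}x)\dd x\Big|=O(\eta)
\end{equation}
for all convex $C\subset X$ and all non-empty $J\subset[t]$. We take $\eta$ small enough for the left-hand side to be at most $\delta$. None of these choices depends on the sets $A_i$.

\medskip
\emph{Step 4: rounding.}
Let $\tau_1,\dots,\tau_t$ be uniform on $[0,1]$, independent of each other and of $\omega$. Define
\[
E_i=\{u\in\operatorname{int}I_i:\ F_i(\omega,u)<\tau_i\}.
\]
These sets are open, as $F_i$ is continuous. For $x\in(0,1)^d$, the probability that $\ip{v_i}x\notin E_i$ for all $i$ equals $\E\prod_iF_i(\omega,\ip{v_i}x)$. Hence (b) follows from \eqref{eq_transfer} with $J=[t]$.

For (a), note that $\ip{v_i}z$ takes each integer value in $nI_i$ at exactly $n^{d-1}$ lattice points of $nC_i$. So $S_{C_i,\{i\}}(f)\ge|I_i|-|A_i|/n$. Since $U_i$ preserves volume, \eqref{eq_transfer} with $C=C_i$ and $J=\{i\}$ gives
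\[
\E|E_i|=|I_i|-\E\int_{I_i}F_i(\omega,u)\dd u\le\frac{|A_i|}n+\delta .\qedhere
\]
\end{proof}

\section{Few hyperplanes do not cover}\label{sec_main}

Lemma~\ref{lemma_round} handles boundedly many directions, and bodies which are comparable to a cube. The next two lemmas reduce the general case to this one.

\begin{lemma}\label{lemma_high}
For every $d$ and $\eta>0$ there is a $Q\ge2$ such that the following holds for all $n\ge Q$. If $H$ is a hyperplane, but not a lattice hyperplane of height at most $Q$, then $H$ contains at most $\eta n^{d-1}$ points of $\{0,\dots,n\}^d$.
\end{lemma}

\begin{proof}
Let $k=\lceil2^{d-1}/\eta\rceil$ and $Q=d!\,(dk)^{d-1}$. We may assume that the last coordinate of the normal of $H$ is largest in absolute value. Then $H$ projects injectively onto the first $d-1$ coordinates. Cover $\{0,\dots,n\}^{d-1}$ by at most $(2n/k)^{d-1}$ integer translates of $[k]^{d-1}$.

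The lattice points of $H$ above one such block are within $\ell_\infty$-distance $dk$ of each other. If they spanned $H$ affinely, then by Cramer's rule $H$ would be a lattice hyperplane of height at most $Q$. So their projections lie in a hyperplane of $\R^{d-1}$, and there are at most $k^{d-2}$ of them. Altogether we get at most $(2n)^{d-1}/k\le\eta n^{d-1}$ points.
\end{proof}

\begin{lemma}\label{lemma_shape}
There is an $\alpha=\alpha(d)$ with the following property. For every convex body $K\subset\R^d$ with $w=w(K)\ge1$, there are a sublattice $\Lambda\subset\Z^d$, a linear map $S$ with $S\Lambda=\Z^d$, and an integer $n\in[w,\alpha w]$ such that
\[
w(SK)\ge w,\qquad\vol(SK)\ge n^d/\alpha,
\]
and $SK$ lies in a translate of $[0,n-1]^d$.
\end{lemma}

\begin{proof}
Consider the norm $\|v\|=w(K,v)$. By John's theorem, it is within a factor $\sqrt d$ of a Euclidean norm. By Hermite's theorem, $\Z^d$ has a basis $b_1,\dots,b_d$ whose orthogonality defect in that Euclidean norm is bounded in terms of $d$. Consequently, for some $c=c(d)\in(0,1]$,
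\begin{equation}\label{eq_basis}
\Big\|\sum_ia_ib_i\Big\|\ge c\,\max_i|a_i|\,\|b_i\|\qquad(a\in\R^d).
\end{equation}
Let $q_i=\max(1,\lfloor c\|b_i\|/w\rfloor)$ and $b_i'=b_i/q_i$. Then $w\le\|b_i'\|\le2w/c$, and $\|b_i'\|\ge w/c$ whenever $q_i>1$. Define $Sx=(\ip{b_i'}x)_{i=1}^d$ and $\Lambda=S^{-1}\Z^d\subset\Z^d$. Note that $w(SK,a)=\|\sum a_ib_i'\|$.

Let $a\in\Z^d\setminus\{0\}$. If $a_i\ne0$ for some $i$ with $q_i>1$, then $w(SK,a)\ge w$ by \eqref{eq_basis}. Otherwise $\sum a_ib_i'$ is a non-zero integer vector, and the same bound holds. Hence $w(SK)\ge w$.

The width of $SK$ in each coordinate direction is at most $2w/c$, so we may take $n=\lceil2w/c\rceil+1$. Finally, \eqref{eq_basis} gives $w(SK,a)\ge cw\|a\|_\infty$ for all real $a$. By John's theorem, $SK$ contains a ball of radius $c'(d)\,w$, which yields the volume estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
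Let $\alpha$ be as in Lemma~\ref{lemma_shape}. We first prove the estimate when, for a large integer $n$,
\begin{equation}\label{eq_round}
K\subset[0,n]^d,\qquad w(K)\ge\frac n\alpha,\qquad\vol K\ge\frac{n^d}\alpha,\qquad|\Hc|\le\frac n\eps .
\end{equation}

Take $Q$ from Lemma~\ref{lemma_high} with $\eta=\eps^2/(2\alpha)$. Let $v_1,\dots,v_t$ be the primitive vectors with $\|v\|_1\le Q$, one from each opposite pair. They depend only on $d$ and $\eps$, and $t\geq3$. Let $A_i$ be the set of integers $a$ for which the hyperplane $\ip{v_i}x=a$ belongs to $\Hc$. The remaining members of $\Hc$ together contain at most
\begin{equation}\label{eq_rest}
\frac n\eps\cdot\eta n^{d-1}\le\frac\eps2\vol K
\end{equation}
lattice points of $K$.

Apply Lemma~\ref{lemma_round} with $\delta=\eps/(2\alpha(dt+1))$, and let $C=K/n$. The components of the sets $E_i$ define a random countable family of planks. Its total relative width with respect to $C$ is $W'=\sum_in|E_i|/w(K,v_i)$. By property (a),
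\[
\E W'\le\sum_i\frac{|A_i|+\delta n}{w(K,v_i)}\le W+t\alpha\delta .
\]
The function $x\mapsto(1-x)_+^d$ is convex, non-increasing and $d$-Lipschitz on $[0,\infty)$. So Lemma~\ref{lemma_volume} and Jensen's inequality show that the expected volume of the uncovered part of $C$ is at least
\[
\E(1-W')_+^d\,\vol C\ge\big((1-W)_+^d-dt\alpha\delta\big)\vol C .
\]
By property (b), the number of lattice points $z\in K$ with $\ip{v_i}z\notin A_i$ for all $i$ is at least
\[
\big((1-W)_+^d-dt\alpha\delta\big)\vol K-\delta n^d\ge\Big((1-W)_+^d-\frac\eps2\Big)\vol K .
\]
Subtracting \eqref{eq_rest} proves the estimate under the assumption \eqref{eq_round}.

In the general case, take $\Lambda$, $S$ and $n$ from Lemma~\ref{lemma_shape}, and let $k=[\Z^d:\Lambda]$. Each of the $k$ cosets $Z$ of $\Lambda$ is carried onto $\Z^d$ by an affine map with linear part $S$. We can choose this map so that the image of $K$ lies in $[0,n]^d$. The images of $K$ and $\Hc$ then satisfy \eqref{eq_round}. Let $W_Z$ be the total relative width of the image of $\Hc$. By the first part, at least
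\begin{equation}\label{eq_coset}
\big((1-W_Z)_+^d-\eps\big)\frac{\vol K}k
\end{equation}
points of $K\cap Z$ are uncovered.

We claim that the average of the $W_Z$ is $W$. A member of $\Hc$ which is not a lattice hyperplane is not spanned by lattice points, and so it contributes $0$ to every $W_Z$. Consider a lattice hyperplane $\ip vx=a$ with $v$ primitive, and write $\ip v\Lambda=j\Z$ with $j\geq1$. It meets exactly a $1/j$ fraction of the cosets. For each of these it contributes $j/w(K,v)$ to $W_Z$, and for the others it contributes $0$. This proves the claim. Summing \eqref{eq_coset} over $Z$ and using convexity once more completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cover}]
Assume that $\eps<1$. Every hyperplane has relative width at most $1/w(K)$. So a family of at most $(1-\eps)w(K)$ hyperplanes has $W\le1-\eps$. By Theorem~\ref{thm_main}, applied with $\eps^d/2$ in place of $\eps$, it misses a lattice point of $K$.
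\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_board}]
Let $K=[\frac12,n+\frac12]^d$. Its lattice points are the centers of the cells, its volume is $n^d$, and $w(K,v)=n\|v\|_1$. The hyperplane $\ip vx=a$ pierces the cell centered at $z$ if and only if
\begin{equation}\label{eq_pierce}
|\ip vz-a|<\tfrac12\|v\|_1 .
\end{equation}
For primitive $v\in\Z^d$, these centers lie on at most $\|v\|_1$ lattice hyperplanes, of total relative width at most $1/n$. Thus the centers of all the pierced cells lie on at most $Qn$ hyperplanes of total relative width at most $m/n$. Apply Theorem~\ref{thm_main} with $\min(\eps,1/Q)$ in place of $\eps$.
\end{proof}

Any hyperplane pierces only $O_d(n^{d-1})$ cells. Hence the bound $(1-o(1))n$ remains valid if $o(n)$ of the hyperplanes are arbitrary.

\section{Steep lines}\label{sec_steep}

For steep hyperplanes, the maximization in Claim~\ref{claim_bang} can be replaced by a greedy walk which stays in the lattice.

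\begin{proof}[Proof of Theorem~\ref{thm_steep}]
Write the hyperplanes as $\ell_i(x)=\ip{u_i}x-a_i=0$, where $\|u_i\|_1=1$ and the first coordinate of $u_i$ is at least $\frac12$. By \eqref{eq_pierce}, the $i$th hyperplane pierces the cell centered at $z$ if and only if $|\ell_i(z)|<\frac12$. Choose $\sigma_i\in\{\pm1\}^d$ with $\ip{u_i}{\sigma_i}=1$. Every $\sigma_k$ has first coordinate $1$, so
\begin{equation}\label{eq_mono}
\ip{u_i}{\sigma_k}\ge0\qquad\text{for all }i,k.
\end{equation}

Start from a point $z=p\in\Z^d$. As long as there is an unused index $i$ with $\ell_i(z)>-\frac12$, take the least one, replace $z$ by $z+\sigma_i$, and mark $i$ as used. After this step $\ell_i(z)>\frac12$, and by \eqref{eq_mono} this persists. At the final point $z(p)$, we have $\ell_i>\frac12$ for the used indices and $\ell_i\le-\frac12$ for the others. So the cell at $z(p)$ is not pierced. Furthermore, $z(p)$ determines the set of used indices, and hence $p$.

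The $j$th coordinates of the subset sums of $\sigma_1,\dots,\sigma_m$ lie in an interval of length $m$. Therefore at least $\prod_j(n_j-m)_+$ starting points lead to a cell of the board.
\end{proof}

Let us record two consequences in the plane. First, suppose that the slopes of some lines piercing $Q_n^2$ lie in two of the intervals $[-\infty,-1]$, $[-1,0]$, $[0,1]$ and $[1,\infty]$. If the two intervals have the same sign, then each line pierces at most one cell of a suitable diagonal, and $n$ lines are needed. If they are the two outer or the two inner intervals, then $n$ lines are needed by Theorem~\ref{thm_steep}. The last two cases are mirror images of each other, and in them $n-1$ lines are needed by~\cite{Al26}, after a slight rotation of the axis-parallel lines.

Second, on a sufficiently oblong board the slopes need not be restricted at all: \emph{a board with $n$ columns and at least $3n$ rows requires exactly $n$ lines.} Indeed, take $m$ steep lines and $h$ other lines, where $m+h<n$. The steep ones miss at least $(n-m)(3n-m)>2nh$ cells, while each of the others pierces at most two cells in every column.

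\section{Limitations}

Theorem~\ref{thm_cover} cannot be proved by assigning weights to the lattice points. Take the cross-polytope $K=\{\|x\|_1\le R\}$, for which $w(K)=2R$. Each of its points has at least $d/2$ coordinates of absolute value at most $2R/d$. Give weight $2/d$ to every hyperplane $x_j=a$ with $a\in\Z$ and $|a|\le2R/d$. This is a fractional cover of $K\cap\Z^d$ of total weight at most $4w(K)/d+2$. So the linear programming bound is off by a factor of order $d$.

Neither of the two size conditions in Theorem~\ref{thm_main} can be dropped. If $R<d/2$, then the above cross-polytope, translated by $(\frac12,\dots,\frac12)$, contains no lattice point, so $w_0$ must grow with $d$. Also, $\{0,\dots,n\}^d$ is covered by $(n+1)^2$ hyperplanes with normal $(1,\sqrt2,0,\dots,0)$, whose total relative width is $0$.

The bound on the number of hyperplanes is what separates Theorem~\ref{thm_board} from the full asymptotic conjecture. In the covering problem, hyperplanes of large height are negligible by Lemma~\ref{lemma_high}. In the piercing problem they are not, and there may be as many directions as lines, while Lemma~\ref{lemma_round} needs a fixed set of directions.

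Finally, the regularity lemma gives an enormous $w_0$, and the true error term in Theorem~\ref{thm_cover} may be far smaller than ours.

\begin{question}
Is $w(K)-N(K)$ bounded from above in terms of $d$ alone, for all symmetric convex bodies $K\subset\R^d$?
\end{question}

\section{Bodies without symmetry}

Symmetry was used only in Lemma~\ref{lemma_volume}. For general convex bodies that lemma would imply Bang's affine plank conjecture. Bakaev and Yehudayoff~\cite{BY26} proved the conjecture up to the factor $\kappa=(1+\sqrt d)/2$, and their bound carries over to lattice points.

\begin{theorem}
Theorem~\ref{thm_main} holds for all convex bodies with $\kappa W$ in place of $W$. In particular, $N(K)\ge\big(\frac2{1+\sqrt d}-o(1)\big)w(K)$ as $w(K)\to\infty$.
\end{theorem}

\begin{proof}
It suffices to prove Lemma~\ref{lemma_volume} with $\kappa W$ in place of $W$. The argument of Section~\ref{sec_main} then applies with $\delta/\kappa$ in place of $\delta$.

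The lemma is affinely invariant. So by John's theorem we may assume that $D=K-K$ contains the unit ball and is contained in the concentric ball of radius $\sqrt d$. Let $u$ be a unit vector, $x\in D$ and $y\in D^\circ$. As $2uu^T-I$ is orthogonal,
\[
2\ip xu\ip yu=\ip xy+\ip x{(2uu^T-I)y}\le1+\sqrt d .
\]
Maximizing over $x$ and $y$ gives $w(K,u)\,\|u\|_D\le\kappa$. In other words, $K$ has a chord parallel to $u$ of length at least $w(K,u)/\kappa$.

Now take finitely many planks $|\ip{u_i}x-t_i|<\rho_i$ with unit normals and relative widths $r_i$, and let $y_i=\rho_iu_i$. The segment $[-y_i,y_i]$ fits into a translate of $\kappa r_iK$. Hence all the signed sums of the $y_i$ lie in a translate of $\kappa WK$. If $\kappa W<1$, then Claim~\ref{claim_bang} applies with $c_i=\rho_i$, and otherwise there is nothing to prove.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP13} E.~Ackerman and R.~Pinchasi, \emph{Covering a chessboard with staircase walks}, Discrete Math. \textbf{313} (2013).

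\bibitem{Al26} G.~Alkauskas, \emph{Piercing a chessboard with restricted slopes}, arXiv:2611.12329.

\bibitem{Alt22} D.~Altman, \emph{On a conjecture of Gowers and Wolf}, Discrete Anal. (2022).

\bibitem{ABFV} G.~Ambrus, I.~Bárány, P.~Frankl and D.~Varga, \emph{Piercing the chessboard}, arXiv:2111.09702.

\bibitem{BP26} E.~Bakaev and A.~Polyanskii, \emph{Optimal partial plank coverings}, arXiv:2607.27483.

\bibitem{BY26} E.~Bakaev and A.~Yehudayoff, \emph{A note on the affine plank conjecture}, arXiv:2602.20290.

\bibitem{B91} K.~Ball, \emph{The plank problem for symmetric bodies}, Invent. Math. \textbf{104} (1991), 535--543.

\bibitem{Ba51} T.~Bang, \emph{A solution of the ``plank problem''}, Proc. Amer. Math. Soc. \textbf{2} (1951), 990--993.

\bibitem{BHPT01} I.~Bárány, G.~Harcos, J.~Pach and G.~Tardos, \emph{Covering lattice points by subspaces}, Period. Math. Hungar. \textbf{43} (2001), 93--103.

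\bibitem{Be13} K.~Bezdek, \emph{Tarski's plank problem revisited}, arXiv:0903.4637.

\bibitem{BH94} K.~Bezdek and T.~Hausel, \emph{On the number of lattice hyperplanes which are needed to cover the lattice points of a convex body}, in: Intuitive Geometry (Szeged, 1991), Colloq. Math. Soc. János Bolyai \textbf{63}, North-Holland, 1994, 27--31.

\bibitem{BL09} K.~Bezdek and A.~E.~Litvak, \emph{Covering convex bodies by cylinders and lattice points by flats}, J. Geom. Anal. \textbf{19} (2009), 233--243.

\bibitem{BMP05} P.~Brass, W.~Moser and J.~Pach, \emph{Research Problems in Discrete Geometry}, Springer, 2005.

\bibitem{CS14} P.~Candela and O.~Sisask, \emph{Convergence results for systems of linear forms on cyclic groups, and periodic nilsequences}, SIAM J. Discrete Math. \textbf{28} (2014).

\bibitem{C85} C.~E.~Corzatt, \emph{Covering convex sets of lattice points with straight lines}, Congr. Numer. \textbf{50} (1985).

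\bibitem{GT10} B.~Green and T.~Tao, \emph{An arithmetic regularity lemma, an associated counting lemma, and applications}, in: An Irregular Mind, Bolyai Soc. Math. Stud. \textbf{21}, 2010, 261--334. Corrected version (2020): arXiv:1002.2028.

\bibitem{GTZ12} B.~Green, T.~Tao and T.~Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. \textbf{176} (2012), 1231--1372.

\bibitem{K80} T.~Keller, \emph{Problem E2862}, Amer. Math. Monthly \textbf{87} (1980).

\bibitem{MR26} I.~Matić and R.~Radoičić, \emph{An improved lower bound for piercing the chessboard by lines}, arXiv:2611.19816.

\bibitem{T97} I.~Talata, \emph{Covering the lattice points of a convex body with affine subspaces}, in: Intuitive Geometry (Budapest, 1995), Bolyai Soc. Math. Stud. \textbf{6}, 1997.

\bibitem{V22} W.~Verreault, \emph{Plank theorems and their applications: a survey}, arXiv:2203.05540.

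\end{thebibliography}

\end{document}
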